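# A short proof of the vanishing viscosity limit for one-dimensional gas dynamics with a general pressure law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schrecker and Schulz proved that solutions of the one-dimensional compressible Navier–Stokes equations converge to a finite-energy entropy solution of the Euler equations when the pressure is approximately polytropic near the vacuum and linear at high density. We give a short proof that quotes no result on entropy kernels or on the reduction of Young measures. We write the entropy kernel as a sum of two nonnegative functions solving a two-speed transport system. Positivity gives the entropy estimates, and one ordinary differential equation gives what is needed for compactness. The proof covers a larger class of pressures and also yields the local energy inequality.

## 1. Introduction

### The theorem

On $\mathbb R^2_+=(0,\infty)\times\mathbb R$ consider
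$$\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+p(\rho))_x=\varepsilon u_{xx}.\tag{1.1}$$
Write $m=\rho u$ and $U=(\rho,m)$. We assume:

* **(P1)** $p\in C^2(0,\infty)$, $p''$ is locally Lipschitz, $p'>0$, and $2p'+\rho p''>0$.
* **(P2)** Near $0$, $p=\kappa\rho^\gamma(1+p_1(\rho))$, where $\kappa>0$, $1<\gamma<3$, and $|p_1^{(n)}|\le C\rho^{\gamma-1-n}$ for $0\le n\le3$.
* **(P3)** For large $\rho$, both $p'$ and $2p'+\rho p''$ are at least $1/C$, and $p'+\rho|p''|+\rho^2|p'''|\le C$.

The hypotheses of Schrecker and Schulz [SS1] are the special case in which $p=c_*\rho$ for large $\rho$.

Fix end states $(\rho_\pm,u_\pm)$ with $\rho_\pm\ge0$, and smooth monotone functions $\bar\rho,\bar u$ equal to them for $\pm x\ge L_0$. Put $\Pi(\rho)=\rho\int_0^\rho p(r)r^{-2}dr$. The energy and the total relative energy are
$$\eta^*=\tfrac12\rho u^2+\Pi(\rho),\qquad E[\rho,u]=\int_{\mathbb R}\Big(\tfrac12\rho(u-\bar u)^2+\Pi(\rho)-\Pi(\bar\rho)-\Pi'(\bar\rho)(\rho-\bar\rho)\Big)dx.$$
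Let $\chi(U,s)$ and $\sigma(U,s)$ be the weak entropy kernel and its flux. They are constructed in §2.

**Theorem.** *Assume (P1)–(P3), $\rho_0\ge0$, and $E[\rho_0,u_0]\le E_0<\infty$. There are a sequence $\varepsilon\to0$ and smooth data $U_0^\varepsilon\to(\rho_0,\rho_0u_0)$ in $L^1_{\rm loc}$, with positive density, such that the solutions $U^\varepsilon$ of (1.1) converge to a limit $U=(\rho,\rho u)$. The convergence holds almost everywhere and in $L^{r_1}_{\rm loc}\times L^{r_2}_{\rm loc}$ for $1\le r_1<2$ and $1\le r_2<3/2$. Moreover:*

1. *$E[\rho,u](t)\le C(1+E_0)e^{Ct}$ for almost every $t$.*
2. *$U$ is a weak solution of the Euler equations with initial data $(\rho_0,\rho_0u_0)$.*
3. *There is a Radon measure $\mu$ on $\mathbb R^2_+\times\mathbb R$, bounded on $\{t<T\}$ for every $T$, whose $(t,x)$-marginal is nonpositive and which satisfies*
$$\partial_t\chi(U,s)+\partial_x\sigma(U,s)=\partial_s^2\mu .$$
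4. *$\partial_t\eta^*+\partial_x\big(u(\eta^*+p)\big)\le0$ in distributions.*

Items 1–3 say that $U$ is a relative finite-energy entropy solution, so this contains [SS1, Theorem 1.2]. Three points in the definition given there need comment.

* The sign of the marginal is misprinted. We use the sign that follows from [SS1, (6.1)] and is printed in [SS2].
* Boundedness of $\mu$ refers to finite time intervals, as in the estimates of [SS1]. A single shock dissipates infinite energy in infinite time.
* Local integrability refers to $(\rho,m)$, since $u$ is not determined at the vacuum.

### Previous results

For $\gamma$-law gases, compactness of bounded approximate solutions is due to DiPerna [D], Ding–Chen–Luo [DCL], Lions–Perthame–Tadmor [LPT] and Lions–Perthame–Souganidis [LPS]. Chen and LeFloch [CL] treated general pressures. LeFloch and Westdickenberg [LW] introduced the finite-energy setting. Chen and Perepelitsa [CP] proved the Navier–Stokes limit for $\gamma$-laws, using the explicit kernel.

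The proof in [SS1] starts from the singular expansions of [CL] and continues them to high density with explicit isothermal kernels. It then uses the endpoint div–curl lemma of [CDM] and takes fractional derivatives of the commutation relation. This requires control of mollified products of Dirac masses, principal values, Heaviside functions and cosine integrals. The extensions to asymptotically isothermal pressures [SS2] and to pressures of power growth [CHLWW] use the same reduction, as does the recent work [CCCY].

### What is new

The main contribution is the proof, which simplifies three steps.

* **Entropy estimates.** The representation (2.5) by two nonnegative kernels gives the required bounds in a few lines. It replaces the isothermal kernels and the estimates of individual entropies and their derivatives.
* **The commutation relation.** Entropies whose frequencies stay away from zero grow sublinearly in $\rho$. The classical div–curl lemma therefore suffices, and the state space needs no compactification.
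* **Reduction of the Young measure.** We keep the three-term identity of [LPS, CL], but apply it on a single frequency band. Plancherel's theorem and the Cauchy–Schwarz inequality then replace the expansions of [CL] and all products of singular distributions.

The statement also improves. Condition (P3) includes the pressures of [SS2] and does not require $p'$ to have a limit. Vacuum end states are allowed. Item 4 is obtained in [SS1, Appendix] only under an additional higher-order energy bound. We also avoid the bound on $\int\rho_0|u_0-\bar u|\,dx$ used in [SS1, §3].

### Quoted results

Besides textbook facts on Bessel functions, stated in §3, we use three standard tools.

**Viscous solutions** ([H], see also [Kan], with the usual propagation of regularity). Fix $\varepsilon>0$. Smooth data with positive density that are constant near each of $\pm\infty$ give a unique global solution of (1.1). On each $[0,T]$, its density is bounded above and away from zero, and $(\rho,u)-(\rho,u)|_{t=0}\in C([0,T];H^2)$. These are the solutions referred to in the Theorem and in [SS1].

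**Young measures** [B]. A sequence $U^\varepsilon$ that is bounded in $L^1_{\rm loc}$ and takes values in a closed set has a subsequence generating probability measures $\nu_{t,x}$ on that set. They represent the weak limit of $h(U^\varepsilon)$ whenever $h$ is continuous and $h(U^\varepsilon)$ is locally equi-integrable. Fatou's inequality holds for lower semicontinuous $h\ge0$. If almost every $\nu_{t,x}$ is a Dirac mass, the subsequence converges locally in measure.

**The div–curl lemma, with Murat's lemma** [M, T]. For $i=1,2$, let $(\eta_i^\varepsilon,q_i^\varepsilon)\rightharpoonup(\eta_i,q_i)$ in $L^r_{\rm loc}$ with $r>2$. Suppose $\partial_t\eta_i^\varepsilon+\partial_xq_i^\varepsilon$ is the sum of a sequence precompact in $H^{-1}_{\rm loc}$ and one bounded in $L^1_{\rm loc}$. Then $\eta_1^\varepsilon q_2^\varepsilon-\eta_2^\varepsilon q_1^\varepsilon\to\eta_1q_2-\eta_2q_1$ in distributions.

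## 2. Entropies from a transport system

Set
$$c=\sqrt{p'},\qquad k=\int_0^\rho\frac{c(r)}r\,dr,\qquad A=\sqrt{\rho c},\qquad \theta=\frac{\gamma-1}2,\qquad \ell=\frac{1+\theta}{2\theta}>1 .$$
We use $\rho$ and $k\in(0,\infty)$ interchangeably. Regard $A$ as a function of $k$ and put $b=A'/A$. With $g=\rho p''/(2p')=dc/dk$, direct differentiation gives
$$b=\frac{1+g}{2c}>0,\qquad \frac{A''}A=\frac{1-g^2+2\rho g_\rho}{4c^2}.$$
Near the vacuum, (P2) gives $c=\theta k(1+O(k^2))$, $g=\theta+O(k^2)$ and $\rho g_\rho=O(k^2)$. For large $\rho$, (P3) gives $c\asymp1$, $1+g\asymp1$ and $\rho g_\rho=O(1)$. Hence $A\sim a_0k^\ell$ as $k\to0$, for some $a_0>0$, and
$$Q:=\frac{A''}A-\frac{\ell(\ell-1)}{k^2}\in L^\infty(0,\infty),\qquad b\le C\Big(1+\frac1k\Big),\tag{2.1}$$
$$c\le C,\qquad p\le C\rho c,\qquad \frac\rho c+\frac\rho k\le C(1+\rho).\tag{2.2}$$
For $k\ge1$ we have $b\asymp1$ and $k\asymp\log(1+\rho)$. Our Fourier convention is $\hat h(\omega)=\int e^{i\omega s}h(s)\,ds$.

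**Lemma 1.** *There are nonnegative measures $P^\pm(k,ds)$, weakly continuous in $k>0$, of mass $\frac12$ and supported in $[-k,k]$, which are mirror images of each other and satisfy*
$$(\partial_k\pm\partial_s)P^\pm=b\,(P^\mp-P^\pm).$$
*Equivalently, $f^\pm=AP^\pm$ satisfy*
$$(\partial_k\pm\partial_s)f^\pm=bf^\mp.\tag{2.3}$$

This is the Goldstein–Kac telegraph process [Kac], with $k$ as time: a particle moves at unit speed and reverses direction at rate $b$. Genuine nonlinearity says exactly that this rate is positive.

*Proof.* Solve (2.3) for $k\ge\delta>0$, with data $f^\pm=\frac12A(\delta)\delta_0$, by iterating Duhamel's formula. The $n$-th term is nonnegative, is supported in $[-k,k]$, and has mass $\frac12A(\delta)(\int_\delta^kb)^n/n!$. The sum therefore has mass $\frac12A(k)$, and it has the stated symmetry. The transforms $\hat P^\pm$ are bounded and locally Lipschitz in $(k,\omega)$, uniformly in $\delta$. By Arzelà–Ascoli, we may pass to the limit along a sequence $\delta\to0$. ∎

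For smooth $\psi$ define
$$S^\pm\psi=\int\psi(u+s)\,P^\pm(k,ds),\qquad S=S^++S^-,\qquad D=S^+-S^-.$$
Lemma 1 gives $\partial_kS\psi=D\psi'$ and $\partial_k(\rho c\,D\psi)=\rho c\,S\psi'$. Integrating the second identity from the vacuum at fixed $u$, and using (2.2), we get
$$\rho c\,D\psi=\int_0^\rho p'\,S\psi'\,d\rho,\qquad |D\psi|\le C\|\psi'\|_\infty.\tag{2.4}$$
Define
$$\eta^\psi=\rho S\psi,\qquad q^\psi=\rho(u+c)S^+\psi+\rho(u-c)S^-\psi=u\eta^\psi+\rho c\,D\psi.\tag{2.5}$$
In the variables $(\rho,u)$, the two identities give
$$q_\rho=u\eta_\rho+\frac{c^2}\rho\eta_u,\qquad q_u=\rho\eta_\rho+u\eta_u.$$
These are the equations of an entropy pair. At $\rho=0$ we have $\eta^\psi=0$ and $\eta^\psi_\rho=\psi(u)$, while $q^\psi-u\eta^\psi$ vanishes together with its $\rho$-derivative. These conditions define the usual kernels, which are therefore
$$\chi=\sqrt{\rho/c}\,(f^++f^-),\qquad \sigma=u\chi+\sqrt{\rho c}\,(f^+-f^-),\tag{2.6}$$
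with $f^\pm$ evaluated at $(k,s-u)$. All entropies, fluxes and kernels are set to zero at $\rho=0$. By (2.4), $\psi=s$ gives $\rho cD\psi=p$, and $\psi=s^2/2$ gives the pair $(\eta^*,u(\eta^*+p))$.

In the variables $(\rho,m)$ we have $\eta^\psi_m=S\psi'$ and $\eta^\psi_\rho=S\psi+cD\psi'-uS\psi'$. Differentiating again,
$$d\eta_m^\psi=S\psi''\,du+D\psi''\,dk,\qquad d\eta_\rho^\psi+u\,d\eta_m^\psi=c\,(D\psi''\,du+S\psi''\,dk).$$
Thus the Hessian of $\eta^\psi$ is the quadratic form $\rho\sum_\pm S^\pm\psi''\,(du\pm dk)^2$. For real $\psi$, positivity of $P^\pm$ gives
$$-\|\psi''\|_\infty\nabla^2\eta^*\le\nabla^2\eta^\psi\le\|\psi''\|_\infty\nabla^2\eta^*.\tag{2.7}$$
Finally, solutions of (1.1) satisfy
$$\eta^\psi_t+q^\psi_x=(\varepsilon u_xS\psi')_x-\varepsilon\big(u_x^2\,S\psi''+u_xk_x\,D\psi''\big).\tag{2.8}$$

## 3. The Fourier transform of the kernels

Write $\hat P^\pm=\frac12(F\mp iG)$ with $F,G$ real. Then $F^2+G^2\le1$, $F\to1$ as $k\to0$, and, with primes denoting $d/dk$,
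$$F'=\omega G,\qquad G'=-\omega F-2bG.\tag{3.1}$$

**Lemma 2.** *(a) For $\omega$ in a compact subset of $\mathbb R\setminus\{0\}$, we have $|\hat P^\pm|\le C(1+\rho)^{-\delta}$ for some $\delta>0$.*

*(b) Let $\mathsf e=e^{i(\omega k-\pi\ell/2)}$. There are constants $\kappa_0,\omega_0>0$ such that, for all $k>0$ and $\omega\ge\omega_0$,*
$$2\kappa_0\omega^\ell\hat f^+=\mathsf e+R,\qquad |R|\le\frac{C\sqrt{1+\rho}}{1+\omega k}.\tag{3.2}$$
*For each fixed $k$ there is $\beta\in\mathbb C$ such that*
$$\omega R=\beta\,\mathsf e+\tfrac i2b\,\bar{\mathsf e}+o(1)\qquad(\omega\to\infty).\tag{3.3}$$

*Proof.* (a) By symmetry take $\omega>0$. Let $\mathcal L=F^2+G^2+aFG$ with $a>0$ small. Since $b\asymp1$ for $k\ge1$, in that range
$$\mathcal L'=-a\omega F^2-(4b-a\omega)G^2-2abFG\le-\mathcal L/C .$$
So $F$ and $G$ decay exponentially in $k\asymp\log(1+\rho)$.

(b) As in [CL], we compare with Bessel's equation. Let $\mathsf H(\xi)=j(\xi)+in(\xi)=\sqrt{\pi\xi/2}\,H^{(1)}_{\ell-1/2}(\xi)$. The following facts are standard [DLMF, Chapter 10]:

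* $\mathsf H''+(1-\ell(\ell-1)\xi^{-2})\mathsf H=0$ and $jn'-nj'=1$.
* As $\xi\to0$, $j\sim j_0\xi^\ell$ and $n\sim-n_0\xi^{1-\ell}$ with $j_0,n_0>0$. Also $j'=O(\xi^{\ell-1})$ and $n'=O(\xi^{-\ell})$.
* As $\xi\to\infty$, $\mathsf H=e^{i(\xi-\pi\ell/2)}\big(1+\frac{i\ell(\ell-1)}{2\xi}+O(\xi^{-2})\big)$ and $\mathsf H'=i\mathsf H+O(\xi^{-2})$.

Put $\kappa_0=j_0/a_0$ and $y=\kappa_0\omega^\ell AF$. By (3.1),
$$y''+\Big(\omega^2-\frac{\ell(\ell-1)}{k^2}\Big)y=Qy,\qquad 2\kappa_0\omega^\ell\hat f^+=y-\frac{iy'}\omega+\frac{iby}\omega.\tag{3.4}$$
Let $\Gamma(\xi,\xi')=n(\xi)j(\xi')-j(\xi)n(\xi')$ and $\mathsf m(\xi)=\min(1,\xi)^\ell$. The facts above give
$$|\Gamma|+|\partial_\xi\Gamma|\le C\,\mathsf m(\xi)/\mathsf m(\xi')\qquad(\xi'\le\xi).$$
We have
$$y(k)=j(\omega k)+\frac1\omega\int_0^k\Gamma(\omega k,\omega r)\,Q(r)\,y(r)\,dr,\tag{3.5}$$
because the difference of the two sides solves the homogeneous equation and is $o(k^\ell)$ at $0$. Apply Gronwall's inequality to $|y|/\mathsf m(\omega k)$, and insert the result in (3.5) and its derivative:
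$$|y|\le C\mathsf m(\omega k)e^{Ck/\omega},\qquad |y-j(\omega k)|+\Big|\frac{y'}\omega-j'(\omega k)\Big|\le\frac{Ck}\omega e^{Ck/\omega}.\tag{3.6}$$
Also $|(j-ij')(\omega k)-\mathsf e|\le C/(1+\omega k)$. With (2.1) and (3.4), this yields
$$|R|\le\frac{C(1+k)^2e^{Ck/\omega}}{1+\omega k}\qquad(\omega\ge1).$$
Since $k\le C+C\log(1+\rho)$, (3.2) follows once $\omega_0$ is large.

Now fix $k$. Formula (3.5) and its derivative say that
$$y=\operatorname{Re}\big(\alpha\mathsf H(\omega k)\big),\qquad \frac{y'}\omega=\operatorname{Re}\big(\alpha\mathsf H'(\omega k)\big),\qquad \alpha=1+\frac1{i\omega}\int_0^kQ(r)y(r)\overline{\mathsf H(\omega r)}\,dr .$$
By (3.6), $y(r)\overline{\mathsf H(\omega r)}$ is bounded for $r\le k$ and $\omega\ge1$. For each $r>0$ it equals $\frac12+\frac12e^{-i(2\omega r-\pi\ell)}+o(1)$. Dominated convergence and the Riemann–Lebesgue lemma show that $\omega(\alpha-1)$ has a limit. Hence, for a constant $\beta_0$,
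$$y-\frac{iy'}\omega=\alpha\mathsf H(\omega k)+O(\omega^{-2})=\mathsf e\Big(1+\frac{\beta_0}\omega\Big)+o(\omega^{-1}).$$
The last term in (3.4) is $\frac{ib}{2\omega}(\mathsf e+\bar{\mathsf e})+o(\omega^{-1})$. This proves (3.3). ∎

**Lemma 3.** *The kernels $f^\pm$ are continuous on $(0,\infty)\times\mathbb R$, are positive exactly when $|s|<k$, and satisfy $f^\pm\le C\sqrt{1+\rho}$. Moreover,*
$$\frac{f^\mp(k,s)}{|s\mp k|}\le C\Big(1+\frac1k\Big)\sqrt{1+\rho},\qquad \lim_{s\to\pm k}\frac{f^\mp(k,s)}{|s\mp k|}=0.\tag{3.7}$$

*Proof.* From (3.2) and $|\hat f^\pm|\le A/2$ we get $|\hat f^\pm|\le C\sqrt{1+\rho}\,(1+|\omega|)^{-\ell}$. Since $\ell>1$, Fourier inversion gives continuity and the upper bound. In particular, $f^\pm=0$ for $|s|\ge k$.

By symmetry it remains to treat $f^-$. Integrating (2.3) along a characteristic,
$$f^-(k,s)=\int_{(k+s)/2}^kb(r)f^+(r,s+k-r)\,dr\qquad(|s|<k).$$
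For $s\ge0$ this gives the bound in (3.7), and for $s<0$ that bound follows from $|s-k|\ge k$. As $s\to k$, the integrand tends uniformly to $b(k)f^+(k,k)=0$, which gives the limit.

Suppose $f^-(k,s)=0$ with $|s|<k$. Then $f^+$ vanishes on the segment of integration. By (2.3), $r\mapsto f^+(r,r-d)$ is nondecreasing. So it vanishes for $0\le d\le k-s$ and $r\le(k+s)/2$. Thus $f^+(r,\cdot)\equiv0$ for small $r$, although its mass is $A(r)/2$. This is a contradiction. ∎

For a state $U$ with $\rho>0$, write $w=u+k$ and $z=u-k$, and abbreviate $f^\pm(k,s-u)$ to $f^\pm(s)$. By (2.6),
$$\chi(s)\sigma(s')-\chi(s')\sigma(s)=-2\rho\big(f^+(s)f^-(s')-f^-(s)f^+(s')\big).\tag{3.8}$$
This is bounded by $C\rho(1+\rho)$. Also $0\le\chi\le C(1+\rho)$, and $\chi(s)>0$ exactly when $z<s<w$.

## 4. Reduction to a Dirac mass

At $\rho=0$, interpret $m^2/\rho$ as $0$ if $m=0$ and as $+\infty$ otherwise. Angle brackets denote integration against $\nu$.

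**Proposition 4.** *Let $\nu$ be a probability measure on $\{(\rho,m):\rho\ge0\}$ with $\langle\rho^2+m^2/\rho\rangle<\infty$. Suppose that, for all $s,s'$,*
$$\langle\chi(s)\sigma(s')-\chi(s')\sigma(s)\rangle=\langle\chi(s)\rangle\langle\sigma(s')\rangle-\langle\chi(s')\rangle\langle\sigma(s)\rangle.\tag{4.1}$$
*Then $\nu$ is a Dirac mass.*

*Proof.* The function $X(s)=\langle\chi(s)\rangle$ is bounded, continuous and nonnegative. Steps 1–4 prove that
$$\big\langle\mathbf 1_{\rho>0}\,\rho b\,(X(w)+X(z))\big\rangle=0.\tag{4.2}$$

**Step 1: the three-term identity.** Let $W(s,s')$ be the left side of (4.1). The form of the right side gives
$$X(s)W(s_1,s_2)+X(s_1)W(s_2,s)+X(s_2)W(s,s_1)=0 .$$
Fix a real nonzero $\varphi\in C_c^\infty(1,2)$. For $N\ge\omega_0$, let $\Lambda$ be the Fourier multiplier with symbol $2\kappa_0\omega^\ell\varphi(\omega/N)$. It is convolution with a Schwartz function. Apply it in $s_1$, apply convolution with the complex conjugate function in $s_2$, and set $s_1=s_2=s$. By (3.8),
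$$X\,\big\langle\rho\operatorname{Im}(\Lambda f^+\,\overline{\Lambda f^-})\big\rangle=\operatorname{Im}\Big(\overline{\Lambda X}\;\big\langle\rho\,(f^-\Lambda f^+-f^+\Lambda f^-)\big\rangle\Big).\tag{4.3}$$
We integrate this in $s$ and let $N\to\infty$. All norms below are taken in $s$.

**Step 2: the kernels on the frequency band.** Define Schwartz functions by $\hat\Phi=\varphi$ and $\hat\Psi=\varphi/\omega$. Then
$$I:=\int\Phi\bar\Psi\,ds=\frac1{2\pi}\int\frac{\varphi^2}\omega\,d\omega>0.$$
Put $\Phi_a(s)=N\Phi(N(s-a))$, $\Psi_a(s)=\Psi(N(s-a))$ and $\tau=e^{-i\pi\ell/2}$. Before translation by $u$, the transforms of $f^+$ and $f^-$ are complex conjugates. So (3.2) and Plancherel's theorem give
$$\Lambda f^+=\tau\Phi_w+r^+,\qquad \Lambda f^-=\bar\tau\Phi_z+r^-,\qquad \|r^\pm\|_2\le\frac{C\sqrt{N(1+\rho)}}{1+Nk}.\tag{4.4}$$
For a fixed state, (3.3) gives, up to errors of $L^2$ norm $o(N^{-1/2})$,
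$$r^+=\beta\tau\Psi_w+\tfrac i2b\,\bar\tau\Psi_z,\qquad r^-=\bar\beta\bar\tau\Psi_z-\tfrac i2b\,\tau\Psi_w.\tag{4.5}$$

**Step 3: the integral of the right side tends to zero.** By (2.6), (2.2) and (4.4),
$$\|\Lambda X\|_2\le C\sqrt N\,\langle1+\rho\rangle.$$
By Cauchy–Schwarz, it suffices to show that $\langle\rho\sqrt N\|f^\mp\Lambda f^\pm\|_2\rangle\to0$. The two signs are treated alike. We have
$$\sqrt N\|f^-\Lambda f^+\|_2\le\Big(\int\big|Nf^-(w+\xi/N)\,\Phi(\xi)\big|^2d\xi\Big)^{1/2}+\sqrt N\|f^-r^+\|_2 .$$
For a fixed state, the first term tends to zero by (3.7). The second tends to zero by (4.5), because $f^-$ is bounded, continuous, and zero at $w$ and $z$.

By Lemma 3 and (4.4), the sum is at most $C(1+1/k)(1+\rho)$. After multiplication by $\rho$, this is at most $C(1+\rho)^2$ by (2.2). Dominated convergence with respect to $\nu$ applies.

**Step 4: the left side.** Expand $\Lambda f^+\overline{\Lambda f^-}$ using (4.4). Since $w-z=2k$ and $\Phi$ is a Schwartz function,
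$$\|\Phi_w\Phi_z\|_1+\|r^+r^-\|_1\le\frac{CN(1+\rho)}{(1+Nk)^2},\qquad \|\Phi_wr^-\|_1+\|r^+\Phi_z\|_1\le\frac{CN\sqrt{1+\rho}}{1+Nk}.$$
Hence
$$\rho\|\Lambda f^+\overline{\Lambda f^-}\|_1\le C\rho(1+\rho)/k\le C(1+\rho)^2.$$
For a fixed state, the first two products tend to zero in $L^1$. In the two cross terms insert (4.5). Its errors contribute $o(1)$, since $\|\Phi_a\|_2=C\sqrt N$. The integral $\int X\Phi_a\overline{\Psi_{a'}}\,ds$ tends to $IX(a)$ if $a=a'$, and to zero otherwise. Therefore
$$\int X\,\Lambda f^+\,\overline{\Lambda f^-}\,ds\longrightarrow\tfrac i2\,bI\,\big(X(w)+X(z)\big).$$
Dominated convergence, (4.3) and Step 3 now give (4.2).

**Step 5: conclusion.** Let $\Sigma=\operatorname{supp}\nu\cap\{\rho>0\}$. If $\Sigma$ is empty, the moment bound gives $\nu=\delta_{(0,0)}$.

Otherwise, (4.2) and continuity give $X(z)=X(w)=0$ for every $U\in\Sigma$, while Lemma 3 gives $X>0$ on $(z,w)$. So $(z,w)$ is a connected component of $\{X>0\}$. Distinct states in $\Sigma$ therefore have disjoint intervals.

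Fix $U_0\in\Sigma$ and let $a=\nu(\{U_0\})$. For $s,s'$ in its interval, only $U_0$ contributes to the averages in (4.1). Thus $a>0$, and
$$(a-a^2)\big(f^+(s)f^-(s')-f^-(s)f^+(s')\big)=0\quad\text{at }U_0 .$$
If $a<1$, integration in $s'$ gives $f^+=f^-$. This contradicts $\rho cD\psi=p>0$ for $\psi=s$. Hence $a=1$. ∎

## 5. Uniform estimates

### The data

If $\rho_0=0$ almost everywhere, then $\rho_\pm=0$, and the constant solutions $(\varepsilon,0)$ prove the Theorem. Assume from now on that $\rho_0\not\equiv0$.

Since $\Pi$ is superlinear, the relative energy density $\mathcal E$ satisfies
$$1+\mathcal E\asymp1+\eta^*,\qquad \rho+p+\rho u^2\le C(1+\mathcal E),\tag{5.1}$$
uniformly over bounded reference states. Changing $\bar\rho$ inside $[-L_0,L_0]$ thus changes $1+E$ by a bounded factor. So we may assume that $\Pi'(\bar\rho)$ is Lipschitz. This is automatic if $\rho_\pm>0$.

First replace $(\rho_0,u_0)$ by $(\bar\rho,\bar u)$ wherever $|x|+\rho_0+|u_0|>n$. This does not increase the energy, and the conserved variables converge in $L^1_{\rm loc}$ as $n\to\infty$.

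Next replace the density by its maximum with $\delta>0$, and mollify density and velocity at scale $\delta$. Use $\max(\bar\rho,\delta)$ as the reference density. This preserves the Lipschitz bound on $\Pi'(\bar\rho)$, and leaves $\bar\rho$ unchanged for small $\delta$ if $\rho_\pm>0$. For fixed $n$, the energies converge as $\delta\to0$, by bounded convergence on a compact set.

Let $n\to\infty$ and $\delta\to0$ along a diagonal, sufficiently slowly as $\varepsilon\to0$. We obtain data $U_0^\varepsilon\to(\rho_0,\rho_0u_0)$ in $L^1_{\rm loc}$ with
$$E[\rho_0^\varepsilon,u_0^\varepsilon]\le C(1+E_0),\qquad \varepsilon^2\int\frac{|\partial_x\rho^\varepsilon_0|^2}{(\rho_0^\varepsilon)^3}\,dx\le1.$$
Here and in the rest of this section, $E$ uses the modified reference density. We drop the index $\varepsilon$.

### The estimates

The next lemma follows the scheme of [CP]. The effective velocity comes from [Kan], and the use of an odd generating function of quadratic growth comes from [LPT].

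**Lemma 5.** *For all $T,L>0$, uniformly for small $\varepsilon$,*
$$E[\rho,u](T)+\varepsilon\int_0^T\!\!\int_{\mathbb R}(u_x^2+k_x^2)\le C(1+E_0)e^{CT},\tag{5.2}$$
$$\int_0^T\!\!\int_{-L}^L(\rho^2+\rho|u|^3)\le C_{T,L}.\tag{5.3}$$

*Proof.* **Energy.** Let $v=u+\varepsilon\rho_x/\rho^2$. Equations (1.1) give
$$\rho(u_t+uu_x)+p_x=\varepsilon u_{xx},\qquad \rho(v_t+uv_x)+p_x=0.$$
For $V=u$ or $V=v$, multiply the corresponding equation by $V-\bar u$ and use the continuity equation:
$$\frac d{dt}E[\rho,V]+\mathcal D_V=\big[\bar u\,p(\bar\rho)\big]_{-\infty}^{\infty}-\int\Big(\big(\rho u(V-\bar u)+p\big)\bar u_x+\rho u\,\partial_x\Pi'(\bar\rho)\Big)dx.$$
Here $\mathcal D_u=\varepsilon\int u_x(u_x-\bar u_x)$ and $\mathcal D_v=\int(v-u)p_x=\varepsilon\int k_x^2$. The last integrand is supported in $[-L_0,L_0]$. By (5.1), the right side is at most $C(1+E[\rho,u]+E[\rho,v])$. Also $\mathcal D_u\ge\frac\varepsilon2\int u_x^2-C$. Adding the two identities and applying Gronwall's inequality gives (5.2).

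From now on constants may depend on $T$ and $L$.

**Density.** Let $\phi\in C_c^\infty(\mathbb R)$ equal $1$ on $[-L,L]$, and put $\Theta=\phi\int_{-\infty}^x\rho\phi$. By (5.1) and (5.2),
$$\Theta=O(1),\qquad \Theta_t=-\phi^2\rho u+O(1),\qquad \Theta_x=\phi^2\rho+O(1),$$
with all terms supported in $\operatorname{supp}\phi$. Test the momentum equation with $\Theta$. The terms $\phi^2\rho^2u^2$ cancel, leaving
$$\iint\phi^2\rho p\le C+\varepsilon\iint\phi^2\rho|u_x|.$$
Since $\rho^2\le C(1+\rho p)$, Young's inequality and (5.2) bound $\iint\phi^2\rho^2$.

**An auxiliary bound.** We claim that
$$\varepsilon\int_0^T\!\!\int_{-L}^Lu^2\le C.\tag{5.4}$$
Let $\zeta(\xi)=\min(1,(2-\xi)_+)$, and now put $\phi=\zeta\big((|x|-t\|\bar u\|_\infty)/L_1\big)$. Then $\phi_t+\bar u\phi_x\ge0$, so $M(t)=\int\rho\phi^2$ satisfies
$$M'\ge-\frac2{L_1}\int\rho\phi|u-\bar u|\ge-\frac C{L_1}\sqrt M,$$
with $C$ independent of $L_1$. Since $\rho_0\not\equiv0$, a large fixed $L_1$ keeps $M$ bounded away from zero on $[0,T]$, uniformly for small $\varepsilon$. By (5.2), at each time there is then a point of $\operatorname{supp}\phi$ where $|u|\le C$. Hence $\sup_{|x|\le L}u^2\le C(1+\|u_x\|_2^2)$, and (5.4) follows.

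**Velocity.** Let $\psi$ be odd with $\psi'=\sqrt{1+s^2}$, so that $|\psi''|\le1$. Since $P^++P^-$ is an even probability measure, $S\psi=0$ at $u=0$, and $\partial_uS\psi=S\psi'\ge|u|$. Also $D\psi\ge0$ by (2.4). Therefore
$$q^\psi\ge\tfrac12\rho|u|^3.\tag{5.5}$$
Let $U_-$ be the left end state of the viscous solution, and let $\mathcal F(U)=(m,\rho u^2+p)$. Define
$$\tilde\eta=\eta^\psi(U)-\eta^\psi(U_-)-\nabla\eta^\psi(U_-)\cdot(U-U_-),$$
$$\tilde q=q^\psi(U)-q^\psi(U_-)-\nabla\eta^\psi(U_-)\cdot(\mathcal F(U)-\mathcal F(U_-)).$$
By the formulas in §2, the coefficients evaluated at $U_-$ are bounded independently of $\varepsilon$, and $|\tilde\eta_m|\le C+|u|+k$. By (2.7) and Taylor's formula, $|\tilde\eta|$ is at most the energy density relative to $U_-$. Hence $\int_{-\infty}^L|\tilde\eta|\,dx\le C$ for $t\le T$.

The pair $(\tilde\eta,\tilde q)$ satisfies (2.8) with $\tilde\eta_m$ in place of $S\psi'$. Integrating over $(0,T)\times(-\infty,x)$ and using (5.2), we get
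$$\int_0^T\tilde q\,dt\le C+\varepsilon\int_0^T|u_x|\,(C+|u|+k)\,dt\qquad(|x|\le L).$$
Integrate over $|x|\le L$. The right side is bounded, by (5.2), (5.4) and $k^2\le C(1+\rho)$. The integral of $|\tilde q-q^\psi|$ is bounded by (5.1) and (5.2). Now (5.5) completes the proof of (5.3). ∎

## 6. Proof of the Theorem

**Compactness.** Since $|m|^{3/2}\le\rho^2+\rho|u|^3$, the sequence $U^\varepsilon$ is bounded in $L^2_{\rm loc}\times L^{3/2}_{\rm loc}$. A subsequence generates a Young measure $\nu_{t,x}$ on $\{\rho\ge0\}$. By Fatou's inequality, $\langle\rho^2+m^2/\rho\rangle<\infty$ almost everywhere.

Consider the Schwartz functions
$$\psi(s)=\int a(\omega)e^{i\omega s}\,d\omega,\qquad a\in C_c^\infty(\mathbb R\setminus\{0\}).$$
Lemma 2(a) gives $|S^\pm\psi|\le C(1+\rho)^{-\delta}$. Since $|u|\le|u+s|+k$ on the support of $P^\pm$, we also have $u^2|S^\pm\psi|\le C(1+k)^2$. Taking the geometric mean of these bounds and using (2.5),
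$$|\eta^\psi|+|q^\psi|\le C\rho\,(1+k)(1+\rho)^{-\delta/2}\le C\rho\,(1+\rho)^{-\delta/3}.$$
These pairs are therefore continuous up to $\rho=0$. By (5.3), they are bounded along $U^\varepsilon$ in $L^r_{\rm loc}$ for some $r>2$.

By (5.2), the first term on the right of (2.8) tends to zero in $H^{-1}_{\rm loc}$, and the second is bounded in $L^1_{\rm loc}$. The div–curl lemma, applied to real and imaginary parts, gives
$$\langle\eta^{\psi_1}q^{\psi_2}-\eta^{\psi_2}q^{\psi_1}\rangle=\langle\eta^{\psi_1}\rangle\langle q^{\psi_2}\rangle-\langle\eta^{\psi_2}\rangle\langle q^{\psi_1}\rangle\tag{6.1}$$
almost everywhere. Choose one exceptional null set for a countable family of such functions $a$ that is dense in $L^1(\mathbb R)$.

Fix $(t,x)$ outside the exceptional sets, and let $K(s,s')$ be the difference of the two sides of (4.1). It is continuous, by the bounds following (3.8) and $|\sigma(s)|\le(|s|+k+c)\chi(s)$. It is integrable, because $\int\chi\,ds=\rho$, $\int|\sigma|\,ds\le\rho(|u|+c)$, and (3.8) has $L^1(\mathbb R^2)$ norm at most $\rho^2c$.

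Identity (6.1) says that $\iint a_1(\omega)a_2(\omega')\hat K(\omega,\omega')\,d\omega\,d\omega'=0$ on our dense family. Since $\hat K$ is bounded, $K=0$.

By Proposition 4, $\nu_{t,x}$ is a Dirac mass almost everywhere. Along a further subsequence, $U^\varepsilon\to U$ almost everywhere, with $m=0$ where $\rho=0$. The uniform bounds give the stated convergence in $L^{r_1}_{\rm loc}\times L^{r_2}_{\rm loc}$.

**Items 1 and 2.** Fatou's lemma and (5.2) give item 1.

Let $h(U)$ be continuous on $\{\rho>0\}$ and zero at the vacuum, with $|h|\le C\rho(1+|u|+k)^2$. For measurable $B\subset[0,T]\times[-L,L]$, Hölder's inequality and (5.3) give
$$\int_B|h(U^\varepsilon)|\le C\Big(\int_B\rho^\varepsilon\Big)^{1/3}.$$
So $h(U^\varepsilon)$ is locally equi-integrable, and it tends to zero in $L^1_{\rm loc}$ on the set where the limit density vanishes. Elsewhere it converges almost everywhere. Hence
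$$h(U^\varepsilon)\to h(U)\quad\text{in }L^1([0,T]\times[-L,L]).\tag{6.2}$$
Take $h=\rho u^2+p$. Since $\varepsilon u_x^\varepsilon\to0$ in $L^2((0,T)\times\mathbb R)$ and the data converge, item 2 follows.

**Item 3.** Along the viscous solutions define
$$\mu^\varepsilon=-\varepsilon u_x\sum_\pm(u_x\pm k_x)\,P^\pm(k,s-u).$$
By (5.2), $\mu^\varepsilon$ is bounded in $L^1((0,T)\times\mathbb R^2)$ for each $T$. A subsequence converges against compactly supported continuous functions to a measure $\mu$ with the same bounds.

The last term of (2.8) is $\int\psi''\mu^\varepsilon\,ds$. If $\psi''\in C_c^\infty$, then $\psi'$ is bounded and (6.2) applies to $\eta^\psi$ and $q^\psi$. We obtain
$$\partial_t\eta^\psi(U)+\partial_xq^\psi(U)=\int\psi''(s)\,\mu(\cdot,ds).\tag{6.3}$$
This gives the kinetic equation.

For the sign, choose $\zeta\in C_c^\infty(\mathbb R)$ with $0\le\zeta\le1$ and $\zeta(0)=1$, and put $\zeta_n(s)=\zeta(s/n)$. By positivity of $S$ and (2.4),
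$$\int\zeta_n\mu^\varepsilon\,ds=-\varepsilon u_x^2\,S\zeta_n-\varepsilon u_xk_x\,D\zeta_n\le\frac Cn\,\varepsilon|u_xk_x|.$$
For $0\le\phi\in C_c(\mathbb R^2_+)$, (5.2) then gives $\int\phi\,\zeta_n\,d\mu\le C_\phi/n$. Letting $n\to\infty$ yields $\int\phi\,d\mu\le0$. This proves item 3.

**Item 4.** Apply (6.3) with $\psi_n''=\zeta_n$ and $\psi_n(0)=\psi_n'(0)=0$. Then $0\le\psi_n\le s^2/2$ and $\psi_n\to s^2/2$. The corresponding entropies and fluxes are dominated by $C\rho(1+|u|+k)^3$, which is locally integrable by (5.3) and Fatou's lemma. In the limit, $\partial_t\eta^*+\partial_x(u(\eta^*+p))$ equals the $(t,x)$-marginal of $\mu$, which is nonpositive. ∎

## References

[B] J. M. Ball, A version of the fundamental theorem for Young measures, *Lecture Notes in Physics* 344, Springer (1989), 207–215.

[CCCY] J. A. Carrillo, S. R. Charles, G.-Q. Chen, D. Yuan, Nonlinear stability and instability of finite-energy solutions of the compressible Euler–Riesz equations with general pressure laws, arXiv:2607.26782.

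[CDM] S. Conti, G. Dolzmann, S. Müller, The div-curl lemma for sequences whose divergence and curl are compact in $W^{-1,1}$, *C. R. Math.* 349 (2011), 175–178.

[CHLWW] G.-Q. Chen, F. Huang, T. Li, W. Wang, Y. Wang, Global finite-energy solutions of the compressible Euler–Poisson equations for general pressure laws with large initial data of spherical symmetry, arXiv:2305.12615.

[CL] G.-Q. Chen, P. G. LeFloch, Compressible Euler equations with general pressure law, *Arch. Ration. Mech. Anal.* 153 (2000), 221–259; Existence theory for the isentropic Euler equations, ibid. 166 (2003), 81–98.

[CP] G.-Q. Chen, M. Perepelitsa, Vanishing viscosity limit of the Navier–Stokes equations to the Euler equations for compressible fluid flow, *Comm. Pure Appl. Math.* 63 (2010), 1469–1504.

[D] R. J. DiPerna, Convergence of the viscosity method for isentropic gas dynamics, *Comm. Math. Phys.* 91 (1983), 1–30.

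[DCL] X. Ding, G.-Q. Chen, P. Luo, Convergence of the Lax–Friedrichs scheme for isentropic gas dynamics I, II, *Acta Math. Sci.* 5 (1985); G.-Q. Chen, part III, ibid. 6 (1986).

[DLMF] *NIST Digital Library of Mathematical Functions*, §§10.5, 10.7, 10.17.

[H] D. Hoff, Global solutions of the equations of one-dimensional, compressible flow with large data and forces, and with differing end states, *Z. Angew. Math. Phys.* 49 (1998), 774–785.

[Kac] M. Kac, A stochastic model related to the telegrapher's equation, *Rocky Mountain J. Math.* 4 (1974), 497–509.

[Kan] Ya. I. Kanel', On a model system of equations of one-dimensional gas motion, *Differ. Uravn.* 4 (1968), 721–734.

[LPS] P.-L. Lions, B. Perthame, P. E. Souganidis, Existence and stability of entropy solutions for the hyperbolic systems of isentropic gas dynamics in Eulerian and Lagrangian coordinates, *Comm. Pure Appl. Math.* 49 (1996), 599–638.

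[LPT] P.-L. Lions, B. Perthame, E. Tadmor, Kinetic formulation of the isentropic gas dynamics and $p$-systems, *Comm. Math. Phys.* 163 (1994), 415–431.

[LW] P. G. LeFloch, M. Westdickenberg, Finite energy solutions to the isentropic Euler equations with geometric effects, *J. Math. Pures Appl.* 88 (2007), 389–429.

[M] F. Murat, Compacité par compensation, *Ann. Scuola Norm. Sup. Pisa* 5 (1978), 489–507; L'injection du cône positif de $H^{-1}$ dans $W^{-1,q}$ est compacte pour tout $q<2$, *J. Math. Pures Appl.* 60 (1981), 309–322.

[SS1] M. R. I. Schrecker, S. Schulz, Vanishing viscosity limit of the compressible Navier–Stokes equations with general pressure law, arXiv:1810.07636.

[SS2] M. R. I. Schrecker, S. Schulz, Inviscid limit of the compressible Navier–Stokes equations for asymptotically isothermal gases, arXiv:1911.07948.

[T] L. Tartar, Compensated compactness and applications to partial differential equations, *Nonlinear Analysis and Mechanics: Heriot–Watt Symposium IV*, Pitman (1979), 136–212.
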